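\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\spn}{\operatorname{sp}}

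\title[Multiple recurrence for rational functions]
{A Uniform Multiple Recurrence Theorem\\ for Rational Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that dense sets of integers contain rational function progressions of
every length. Let $R_1,\dots,R_k\in\Q(t)$ have only rational poles, and suppose
that their polynomial parts are linearly independent. For every $\epsilon>0$
there is an integer $K\geq1$ such that, for every $E\subseteq\Z$ and every
nonzero $n\in K\Z$, some $t\in\Q$ satisfies
\[
 d^\star\bigl(E\cap(E-nR_1(t))\cap\dots\cap(E-nR_k(t))\bigr)
 >d^\star(E)^{k+1}-\epsilon .
\]
This follows from two ergodic theorems for countable fields of characteristic
zero. For rational functions whose poles lie in the field, multiple correlations
are controlled by the Host--Kra factor exactly when the polynomial parts are
distinct, and joint ergodicity holds in all ergodic systems exactly when they
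are linearly independent. The number of poles is arbitrary. The proof shows that
a minimal counterexample produces a translation-invariant matroid, and excludes
this matroid by counting.
\end{abstract}

\maketitle

\section{Introduction}

A basic question of density Ramsey theory is which algebraic relations must occur
among the differences of a large set. We measure largeness by upper Banach
density, denoted by $d^\star$. When the relation can be parametrized by
polynomials, the theory is well developed. Bergelson and Leibman \cite{BL} proved
that every $E\subseteq\Z$ with $d^\star(E)>0$ contains nontrivial configurations
\[
 x,\quad x+P_1(t),\quad\dots,\quad x+P_k(t)
\]
for any integer polynomials $P_i$ without constant term. Host and Kra \cite{HK2}
and Leibman \cite{Lei} found the characteristic factors of the corresponding
averages. Frantzikinakis and Kra \cite{FK} showed that, in totally ergodic
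systems, linearly independent polynomials behave like independent variables. For
analogues over countable fields, see \cite{BLM,BFM}.

The simplest curve without a polynomial parametrization is the hyperbola.
Answering a question of Fish \cite{Fish}, Goswami and Liu \cite{GL} recently
proved that
\[
 K(\delta)\Z\subseteq\{ab:(a,b)\in E-E\}
\]
whenever $E\subseteq\Z^2$ has $d^\star(E)\geq\delta$. They average along
$(t,1/t)$ over $\Q$, apply a classification of invariant measures due to
Bj\"orklund and Fish \cite{BF}, and clear denominators. Skinner \cite{Sk} treated
further forms. These results concern pairs of points and are proved by spectral
methods.

Longer configurations involving rational functions have been studied in finite
fields. Bourgain and Chang \cite{BC} counted the progressions $x,x+t,x+1/t$. Hong
and Lim \cite{HL} handled all linearly independent three-term progressions, and
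Lim \cite{Lim} handled corners. Hong \cite{Hong} treated a special longer family,
and observed that the general techniques appear to stop at three terms. The
obstacle is that differencing makes a rational function more complicated, so the
PET induction of \cite{Ber} does not terminate. Hong and Lim also note that such
progressions have no obvious counterpart in the integers. The theorem of Goswami
and Liu suggests one.

\begin{problem}\label{prob}
For which $R_1,\dots,R_k\in\Q(t)$ does every $E\subseteq\Z$ with
$d^\star(E)\geq\delta$ contain a nontrivial configuration
\[
 x,\quad x+KR_1(t),\quad\dots,\quad x+KR_k(t)\qquad(t\in\Q),
\]
where $K\geq1$ does not depend on $E$?
\end{problem}

To state our results we need two notions.

\begin{definition}
A rational function $R\in F(t)$ is \emph{split} if its denominator is a product
of linear factors over the field $F$. Its \emph{polynomial part} is the unique
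$R^+\in tF[t]$ such that $R-R^+$ has no pole at infinity.
\end{definition}

\begin{theorem}\label{thm:Z}
Let $R_1,\dots,R_k\in\Q(t)$ be split, with $R_1^+,\dots,R_k^+$ linearly
independent, and let $\epsilon>0$. There are an integer $K\geq1$ and a finite set
$S\subseteq\Q$ with the following properties. For $t\in S$, the numbers $KR_i(t)$
are distinct nonzero integers. For every $E\subseteq\Z$ and every nonzero
$n\in K\Z$, some $t\in S$ satisfies
\[
 d^\star\bigl(E\cap(E-nR_1(t))\cap\dots\cap(E-nR_k(t))\bigr)
 >d^\star(E)^{k+1}-\epsilon .
\]
\end{theorem}

Random sets show that the lower bound is optimal. A M\"obius change of $t$ lets
any rational pole play the role of infinity. Thus the theorem covers, for every
$k$, each of the families
\[
 t^j+t^{-j},\qquad t^j+\frac1{t+j},\qquad \frac1{t^j(t+j)},\qquad R(t)^j
 \qquad(1\leq j\leq k),
\]
where $R$ is any nonconstant split function.

Theorem~\ref{thm:Z} comes from ergodic theorems over fields. From now on $F$ is a
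countable field of characteristic zero and $(\Phi_N)$ is a \emph{double
F\o{}lner sequence} in $F$. This means that the $\Phi_N$ are finite and nonempty,
and that $|\Phi_N\triangle(\alpha\Phi_N+\beta)|=o(|\Phi_N|)$ for all
$\alpha\in F^\times$ and $\beta\in F$. Such sequences exist \cite{BM}. Poles are
omitted from all averages.

An \emph{$F$-system} is a measure-preserving action $T$ of $(F,+)$ on a standard
probability space $(X,\mu)$. Write $\cI$ for the invariant $\sigma$-algebra and
$\Delta_hf=\bar f\cdot T_hf$. The Host--Kra seminorms \cite{HK,BTZ} are given by
\[
 \|f\|_{U^1}=\|\E(f\mid\cI)\|_2,\qquad
 \|f\|_{U^{s+1}}^{2^{s+1}}=\lim_{N\to\infty}\E_{h\in\Phi_N}\|\Delta_hf\|_{U^s}^{2^s}.
\]
The function of $h$ averaged here is positive definite, so every invariant mean
gives the same value. The Host--Kra factor $\cZ_\infty$ is characterized by the
property that, for bounded $f$, we have $\E(f\mid\cZ_\infty)=0$ if and only if
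$\|f\|_{U^s}=0$ for all $s$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $R_0,\dots,R_k\in F(t)$ be split, with distinct polynomial parts. In every
$F$-system,
\[
 \lim_{N\to\infty}\E_{t\in\Phi_N}
 \Bigl|\int\prod_{i=0}^kT_{R_i(t)}f_i\,d\mu\Bigr|=0
\]
whenever $f_0,\dots,f_k\in L^\infty(\mu)$ and $\E(f_i\mid\cZ_\infty)=0$ for some $i$.
\end{theorem}

The conclusion is false whenever two polynomial parts coincide
(Remark~\ref{rem:sharp}). From Theorem~\ref{thm:main} we obtain a
characterization of joint ergodicity.

\begin{theorem}\label{thm:JE}
For split $R_1,\dots,R_k\in F(t)$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The polynomials $R_1^+,\dots,R_k^+$ are linearly independent over $F$.
\item For every $F$-system and all $f_1,\dots,f_k\in L^\infty(\mu)$,
\[
 \E_{t\in\Phi_N}\prod_{i=1}^kT_{R_i(t)}f_i\longrightarrow
 \prod_{i=1}^k\E(f_i\mid\cI)\qquad\text{in }L^2(\mu).
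\]
\end{enumerate}
\end{theorem}

Bergelson's theorem on weakly mixing systems \cite{Ber} also has a rational
counterpart.

\begin{corollary}\label{cor:wm}
Let $R_1,\dots,R_k\in F(t)$ be split, with distinct nonzero polynomial parts. In
a weakly mixing $F$-system, the averages in Theorem~\ref{thm:JE}\textup{(ii)}
converge in $L^2(\mu)$ to $\prod_i\int f_i\,d\mu$.
\end{corollary}

Inside a field no dilation is needed. If the field is algebraically closed, the
splitting hypothesis is automatic.

\begin{corollary}\label{cor:field}
Let $R_1,\dots,R_k\in F(t)$ be split, with linearly independent polynomial parts.
Every $E\subseteq F$ with $d^\star(E)>0$ contains $k+1$ distinct points
$x,x+R_1(t),\dots,x+R_k(t)$ with $t\in F$.
\end{corollary}

Since $K$ is uniform in Theorem~\ref{thm:Z}, we also get progressions of every
length modulo any integer without small prime factors, and in particular in all
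large prime fields.

\begin{corollary}\label{cor:cyclic}
Let $R_1,\dots,R_k$ and $\epsilon$ be as in Theorem~\ref{thm:Z}. There is
$K\geq1$ with the following property. If $N>1$ is coprime to $K$ and
$E\subseteq\Z/N\Z$ has density $\delta$, then there is $t\in\Q$ such that the
$R_i(t)$ reduce to distinct nonzero residues modulo $N$ and
\[
 \#\{x:x,\ x+R_1(t),\ \dots,\ x+R_k(t)\in E\}>(\delta^{k+1}-\epsilon)N .
\]
\end{corollary}

\begin{remark}
Problem~\ref{prob} is not settled completely. We do not treat denominators that
fail to split, and we give no bound for $K$. The hypotheses on the polynomial
parts are sharp for the two ergodic theorems, but not for recurrence alone. They
exclude the pair $t,1/t$, so our results complement the theorem of \cite{GL} and
do not contain it.
\end{remark}

\subsection*{Overview of the proof}

We prove Theorem~\ref{thm:main} by induction on the number of functions. What has
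to be excluded is behavior like that of Ledrappier's example \cite{Led}, in which
any $k$ of the $k+1$ translates are independent and determine the remaining one.
There are four steps.

\begin{enumerate}
\item[\textbf{Step 1.}] \textbf{Generic translates.}
Iterated F\o{}lner limits turn $t$ into a formal variable. We then strengthen the
theorem so that it holds relative to every factor over which the system is
weakly mixing. We call these factors closed.

\item[\textbf{Step 2.}] \textbf{A zero--one law.}
In a minimal counterexample, the conditional expectations onto closed factors
commute on the dual functions. This yields a function $a$ which, locally, either
belongs to a given closed factor or is orthogonal to it.

\item[\textbf{Step 3.}] \textbf{An invariant matroid.}
Over a suitably maximal base, the translates of $a$ satisfy the exchange axiom.
In the resulting matroid, polynomial configurations are independent and the given
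rational configuration is dependent. A correlation of unknown size has thus become
an exact relation, which can be iterated without loss.

\item[\textbf{Step 4.}] \textbf{Sharing poles.}
We find $n$ values of $t$ whose polynomial parts are independent, while the
remaining parts have only $e^{o(n)}$ sums. Iterating the relation puts $(k+1)^n$
independent points in the span of $k^ne^{o(n)}$ points, which is impossible.
\end{enumerate}

Several ideas are borrowed. The passage through $\Q$ follows \cite{BF,GL}. Step~1
uses Furstenberg--Zimmer theory and PET induction. The commutation in Step~2 is
the classical argument that the centroid of a multilinear map is commutative.
Step~3 is modeled on regular types in stability theory \cite{Pil}, and the
sampling in Step~4 is that of Katz and Trevisan \cite{KT}.
Theorem~\ref{thm:JE} is deduced by the degree lowering of Peluse and Prendiville
\cite{Pel,PP}, in the ergodic form due to Frantzikinakis \cite{Fra}; see also
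\cite{BFM}. Passing from pairwise to joint independence is also the subject of
Rokhlin's problem, whose solution for one transformation is announced in
\cite{OAI}. We do not use that work.

\section{Proof of Theorem \ref{thm:main}}

Fix an $F$-system $(X,\mu,T)$, with $X$ compact metrizable. Fix also a mean
$\mathfrak m$ on $\ell^\infty(F)$ that is invariant under all maps
$t\mapsto\alpha t+\beta$ with $\alpha\neq0$. Every limit of the averages over
$\Phi_N$ along a nonprincipal ultrafilter is such a mean. It therefore suffices
to prove Theorem~\ref{thm:main} with $\mathfrak m$ in place of the limit.

\subsection{Generic Translates}

Let $I=I_0\cup J$ be an ordered set of variables, where $I_0=\omega_1\times\Q$ is
ordered lexicographically and $J$ is a copy of $\Q$ lying above $I_0$. The
elements of $I_0$ are called \emph{parameters}. Above any countable set of
parameters there is a copy of $\Q$ inside $I_0$. Put $L=F(I)$.

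For a bounded function $\phi$ of variables $s_1<\dots<s_n$ ranging over $F$, let
$\mathfrak M\phi=\mathfrak m_{s_1}\cdots\mathfrak m_{s_n}\phi$, so that the
largest variable is averaged first. Finite sets are $\mathfrak m$-null, hence the
zero set of a nonzero polynomial is $\mathfrak M$-null. By the Riesz
representation theorem there is a Baire probability measure $\lambda$ on
$\Omega=X^L$ with
\begin{equation}\label{eq:lambda}
 \int\prod_{j}f_j(\omega_{u_j})\,d\lambda(\omega)
 =\mathfrak M\int\prod_jT_{u_j(s)}f_j\,d\mu
\end{equation}
for finitely many $u_j\in L$ and continuous $f_j$. By $L^1$ approximation, this
holds for all bounded measurable $f_j$. We identify $f\in L^\infty(\mu)$ with
$f(\omega_0)$, and work modulo null sets.

The shifts $T_v:f(\omega_u)\mapsto f(\omega_{u+v})$, $v\in L$, preserve
$\lambda$. A \emph{substitution} replaces one variable $s$ by $\alpha s+\beta$,
where $\alpha\ne0$ and $\beta$ are rational functions of smaller variables. If
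$\gamma$ is a substitution, or an increasing injection between sets of variables,
then $\gamma$ preserves $\mathfrak M$. Hence
$f(\omega_u)\mapsto f(\omega_{\gamma u})$ defines a measure-preserving operator,
again denoted by $\gamma$, and $\gamma T_v=T_{\gamma v}\gamma$.

Let $\Sigma$ be the group generated by the order automorphisms of $J$ and the
substitutions that involve only variables of $J$. A \emph{factor} is a
sub-$\sigma$-algebra invariant under $\Sigma$ and under $T_v$ for $v\in F(J)$. We
write $P_{\cV}$ for conditional expectation, $g\in\cV$ if $g$ is
$\cV$-measurable, and $g\perp\cV$ if $P_{\cV}g=0$. Let $\cS$ be the factor of sets
invariant under all $T_v$, $v\in L$.

A finite set $S\subseteq J$ \emph{supports} $g$ if $g$ is fixed by every element
of $\Sigma$ that fixes each variable in $S$. A bounded function with a finite
support is \emph{tame}. Bounded functions of finitely many coordinates are tame,
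and $P_{\cV}$ preserves supports because it commutes with $\Sigma$. Thus tame
functions are dense in $L^2(\cV)$ and in its orthogonal complement. The
$\Sigma$-orbit of a tame function is countable, so a factor generated by
countably many functions is separable.

\begin{lemma}\label{lem:support}
Let $S$ support $g\in L^2(\lambda)$.
\begin{enumerate}
\item If $t\in J$ lies above $S$, then $\langle T_tg,g\rangle=\|P_{\cS}g\|^2$.
\item Suppose that $g$ depends only on coordinates in $F(I_1\cup J)$, where
$I_1\subseteq I_0$. If $\tau:I_1\cup J\to I$ is an increasing injection fixing
$I_1\cup S$ pointwise, then $\tau g=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Approximate $g$ by a function $g'$ of finitely many coordinates.

(1) After an order automorphism fixing $S$, these coordinates do not involve $t$.
So $g$ is fixed by $t\mapsto t+v$ for every $v\in F(I_{<t})$. It follows that
$u\mapsto\langle T_ug,g\rangle$ takes a single value on the union of the cosets
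$t+F(I_{<t})$ with $t$ above $S$. This union contains a translate of every finite
subset of $L$. The mean ergodic theorem for $L$ identifies the value.

(2) Take the coordinates of $g'$ in $F(I_1\cup S')$, where
$S\subseteq S'\subseteq J$ is finite. Choose an increasing injection
$\iota:S'\cup\tau S'\to J$ fixing $S$. The restrictions of $\iota$ and
$\iota\tau$ to $S'$ both extend to order automorphisms of $J$ fixing $S$. Hence
$\|\tau g'-g'\|=\|\iota\tau g'-\iota g'\|\leq2\|g-g'\|$.
\end{proof}

\subsection{Closed Factors}

Let $\cV\subseteq\cX$ be factors. We say that $\cX$ is \emph{weakly mixing} over
$\cV$ if $P_{\cV}(f\,T_hg)=0$ whenever $f,g\in\cX$ are tame, $f\perp\cV$, and
$h\in J$ lies outside a common support of $f$ and $g$. A factor is \emph{closed}
if the full $\sigma$-algebra is weakly mixing over it.

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item The join of an increasing sequence of closed factors is closed.
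\item Every factor $\cV$ lies in a smallest closed factor $\overline{\cV}$, and
$\cS\subseteq\overline{\cV}$. A bounded $f$ supported by $S$ is orthogonal to
$\overline{\cV}$ if and only if $\Delta_{h_1}\cdots\Delta_{h_n}f\perp\cV$ for all
$n\geq0$ and all distinct $h_1,\dots,h_n\in J\setminus S$.
\item Let $\cX$ be weakly mixing over $\cW$, and let $\cV\supseteq\cW$ be a
factor. If $P_{\cV}=P_{\cW}$ on $L^2(\cX)$, then $P_{\overline{\cV}}=P_{\cW}$ on
$L^2(\cX)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from martingale convergence.

For (2) we use the Furstenberg--Zimmer dichotomy; see \cite[Chapter~6]{Fur}, and
\cite{Jam} for arbitrary probability spaces. Let a countable abelian group act,
and let $\cV$ be an invariant $\sigma$-algebra with maximal relatively compact
extension $\mathcal C$. For bounded $f$, the dichotomy says that
$f\perp\mathcal C$ if and only if $u\mapsto\|P_{\cV}\Delta_uf\|^2$ has mean zero.
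In that case $u\mapsto\|P_{\cV}(f\,T_ug)\|^2$ has mean zero for every bounded $g$.

For $s\in J$, let $\cV^s$ be this extension for the group $F(J_{<s})$. It
contains $\cS$ and increases as $s$ decreases. Since $\Sigma$ permutes these
groups, $\cV^+=\bigvee_s\cV^s$ is a factor. Let $S$ support the bounded functions
$f$ and $g$, and let $h<s$ with $[h,s)\cap S=\varnothing$. By
$\Sigma$-invariance, $\|P_{\cV}(f\,T_ug)\|$ is constant on the union of the
cosets $h'+F(J_{<h'})$ with $h\leq h'<s$. This union contains a F\o{}lner
sequence of $F(J_{<s})$, so the mean of $\|P_{\cV}(f\,T_ug)\|^2$ equals
$\|P_{\cV}(f\,T_hg)\|^2$. Consequently,
\begin{equation}\label{eq:plus}
 f\perp\cV^+\iff\Delta_hf\perp\cV\ \text{ for all }h\notin S,
\end{equation}
and in that case $f\,T_hg\perp\cV$ for all $h\notin S$.

Let $\overline{\cV}$ be the join of $\cV,\cV^+,\cV^{++},\dots$. The last
observation shows that it is closed, and iterating \eqref{eq:plus} gives the
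stated criterion. If $\cW\supseteq\cV$ is closed and $f\perp\cW$ is tame, then
$f$ satisfies the criterion. Hence $\overline{\cV}\subseteq\cW$.

For (3), let $f\in\cX$ be tame with $f\perp\cW$. All the functions
$\Delta_{h_1}\cdots\Delta_{h_n}f$ in (2) lie in $\cX$ and are orthogonal to
$\cW$, hence to $\cV$. Thus $f\perp\overline{\cV}$.
\end{proof}

Let $\cO$ be the $\sigma$-algebra of $\Sigma$-invariant sets. If $\cW,\cW'$ are
closed and $B\in\cS\cap\cO$, then the $\sigma$-algebra equal to $\cW$ on $B$ and
to $\cW'$ off $B$ is a closed factor. Indeed, its conditional expectation is
$1_BP_{\cW}+1_{B^c}P_{\cW'}$. We call this operation \emph{gluing}.

\begin{definition}
Fix $t\in J$. A family $R_0,\dots,R_k\in F(t)$ is \emph{mixing} if
\[
 P_{\cW}\Bigl(\prod_iT_{R_i(t)}f_i\Bigr)=\prod_iT_{R_i(t)}P_{\cW}f_i
\]
for every closed factor $\cW$ and all $f_0,\dots,f_k\in L^\infty(\cO)$.
\end{definition}

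Adding one function to all the $R_i$ does not affect this property. We will show
that every split family with distinct polynomial parts is mixing.

\subsection{Pairs and Polynomials}

The van der Corput lemma takes the following form. Supports of vectors are
defined as for functions.

\begin{lemma}\label{lem:vdc}
Let $\Sigma$ act unitarily on a Hilbert space, and let $S$ support $\zeta$. Let
$h$ range over an open interval of $J$ disjoint from $S$. Let $\tau_h$ replace
each $s\in S$ above this interval by $s+\alpha_sh$, where $\alpha_s\in F$. If
$\eta$ is fixed by every $\tau_h$ and $\langle\zeta,\eta\rangle\neq0$, then
$\langle\tau_h\zeta,\zeta\rangle\neq0$.
\end{lemma}

\begin{proof}
Order automorphisms show that $b=\langle\tau_h\zeta,\zeta\rangle$ does not depend
on $h$. For $h<h'$, the substitution $h'\mapsto h'+h$ fixes $\zeta$ and
conjugates $\tau_h^{-1}\tau_{h'}$ to $\tau_{h'}$. So
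$\langle\tau_{h'}\zeta,\tau_h\zeta\rangle=b$. If $b=0$, the vectors $\tau_h\zeta$
are pairwise orthogonal, have equal norms, and have the same nonzero inner
product with $\eta$. This contradicts Bessel's inequality.
\end{proof}

\begin{lemma}\label{lem:weyl}
Let $U$ be a unitary representation of $F(J)^n\rtimes\Sigma$, and let $\xi,\eta$
be fixed by $\Sigma$. Let $R\in F(t)^n$ have split coordinates, and suppose that
$R^+$ has degree $d\geq1$ and leading coefficient $p\in F^n$. If
$\langle U_{tp}\xi,\xi\rangle=0$, then $\langle U_{R(t)}\xi,\eta\rangle=0$.
\end{lemma}

\begin{proof}
Suppose that $\langle U_{R(t)}\xi,\eta\rangle\neq0$. Then
$\langle U_v\xi,\eta\rangle\neq0$ for $v=R(c/\sigma)$, where $\sigma<c$ are in
$J$. By Lemma~\ref{lem:vdc}, this inner product stays nonzero when we replace
$\eta$ by $\xi$ and $v$ by $\tau_hv-v$.

For each finite pole $\theta$ of $R$, of order $j$ say, make this replacement
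$j+1$ times with $\tau_h(c,\sigma)=(c+\theta h,\sigma+h)$. Each time use a new
variable $h$ just below $\sigma$. These difference operators commute. Those
attached to $\theta$ fix $c-\theta\sigma$, so they annihilate
$\sigma^i/(c-\theta\sigma)^i$ for $i\leq j$. After $r$ steps in all, $v$ is a
polynomial in $c$ of degree $d$ with leading coefficient $\beta p$, where
\[
 \beta=\sum_{e\in\{0,1\}^r}(-1)^{r-|e|}(\sigma+e_1h_1+\dots+e_rh_r)^{-d}\neq0 .
\]
Now make $d$ replacements with $c\mapsto c+h'$, using new variables just below
$c$. This gives $v=d!\,h'_1\cdots h'_d\,\beta p$, which an element of $\Sigma$
maps to $tp$. Hence $\langle U_{tp}\xi,\xi\rangle\neq0$.
\end{proof}

\begin{corollary}\label{cor:pairs}
Let $R\in F(t)$ be split, with $R^+\neq0$. Then the family $0,R$ is mixing, and
\[
 \int f\,T_{R(t)}g\,d\lambda=\int P_{\cS}f\cdot P_{\cS}g\,d\lambda
 \qquad(f,g\in L^\infty(\cO)).
\]
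\end{corollary}

\begin{proof}
The identity follows from Lemmas~\ref{lem:support}(1) and~\ref{lem:weyl}, applied
to $\xi=g-P_{\cS}g$. Now let $\cW$ be closed and $g\perp\cW$. Consider the Hilbert
space of the relative square, whose inner product is
\[
 \langle f\otimes f',g\otimes g'\rangle
 =\int P_{\cW}(f\bar g)\,P_{\cW}(f'\bar g')\,d\lambda .
\]
For $\xi=g\otimes\bar g$ we have
$\langle T_t\xi,\xi\rangle=\|P_{\cW}\Delta_tg\|^2=0$. Lemma~\ref{lem:weyl} with
$\eta=\bar f\otimes f$ gives $P_{\cW}(f\,T_{R(t)}g)=0$, as required.
\end{proof}

The next lemma is Bergelson's PET induction \cite{Ber} in the present setting.

\begin{lemma}\label{lem:pet}
Let $\cX$ be weakly mixing over $\cV$, and let $c\in J$. Let
$\mathcal P\subseteq F(J_{<c})[c]$ be a finite set whose pairwise differences
have positive degree in $c$. If the functions $f_p\in\cX$ are tame, with supports
not containing $c$, then
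\[
 P_{\cV}\Bigl(\prod_{p\in\mathcal P}T_pf_p\Bigr)
 =\prod_{p\in\mathcal P}T_pP_{\cV}f_p .
\]
\end{lemma}

\begin{proof}
Absorb the constant terms into the $f_p$. The weight of $\mathcal P$ records, for
each positive degree, the number of distinct leading coefficients of that degree.
We induct on the weight, ordered lexicographically from the highest degree.
Subfamilies do not have larger weight. After writing
$f_p=P_{\cV}f_p+(f_p-P_{\cV}f_p)$, it therefore suffices to show that the left
side vanishes when $\mathcal P$ has a nonzero member and every $f_p\perp\cV$.

Suppose that it does not, and let $y$ be its complex conjugate. Put
$\zeta=y\prod_{p\neq0}T_pf_p$ and $\eta=\bar f_0$, with $f_0=1$ if
$0\notin\mathcal P$. Lemma~\ref{lem:vdc} gives
$\int\bar\zeta\,\tau_h\zeta\,d\lambda\neq0$, where $\tau_hc=c+h$ and $h$ is a new
variable just below $c$. Translate the integrand by $-q(c)$, where $q$ is a
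nonzero member of $\mathcal P$ of least degree. Apart from a $\cV$-measurable
function, we get the product over $p\ne0$ of
\[
 T_{p(c)-q(c)}\bar f_p\qquad\text{and}\qquad
 T_{p(c+h)-p(h)-q(c)}\bigl(T_{p(h)}f_p\bigr).
\]
The new polynomials are distinct, except that the two coming from a linear $p$
coincide. They form a family of smaller weight, so the conditional expectation
factorizes. Every factor is zero. For nonlinear $p$ this is because
$f_p\perp\cV$. For linear $p$ we have $\Delta_{p(h)}f_p\perp\cV$ by weak mixing
and a rescaling of $h$. This is a contradiction.
\end{proof}

\subsection{A Zero--One Law}

In this subsection and the next two, we assume that $R_0=0,R_1,\dots,R_k$ is a
split family with distinct polynomial parts which is not mixing, although all its
proper subfamilies are. By Corollary~\ref{cor:pairs}, $k\geq2$.

Let $\cW$ be closed and $g_0,\dots,g_k\in L^\infty(\cO)$. If $g_i\in\cW$, then its
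translate can be taken out of the conditional expectation. Minimality therefore
gives
\begin{equation}\label{eq:mixed}
 P_{\cW}\Bigl(\prod_{l=0}^kT_{R_l(t)}g_l\Bigr)=0
 \quad\text{if $g_i\in\cW$ and $g_j\perp\cW$ for some $i\ne j$.}
\end{equation}
Since the family is not mixing, there are thus a closed factor $\cW_*$ and
functions $f_0,\dots,f_k\in L^\infty(\cO)$, all orthogonal to $\cW_*$, such that
$P_{\cW_*}(\prod_iT_{R_i(t)}f_i)\neq0$. Let $y$ be the complex conjugate of this
function. Call a closed factor \emph{admissible} if it contains $y$. Define
\[
 D(g_1,\dots,g_k)=P_{\cO}\Bigl(y\prod_{i=1}^kT_{R_i(t)}g_i\Bigr),
 \qquad f=D(f_1,\dots,f_k).
\]
Then $\int f_0f\,d\lambda=\|y\|^2$, so $f\neq0$. We write
$|g|_{\cS}=(P_{\cS}|g|^2)^{1/2}$.

\begin{proposition}\label{prop:atom}
There is $a\in L^2(\cO)$ with $a\perp\cW_*$ and $\langle f,a\rangle\neq0$ such
that, for every admissible $\cW$,
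\[
 P_{\cW}a=1_Ba,\qquad\text{where } B=\{|P_{\cW}a|_{\cS}>0\}\in\cS\cap\cO .
\]
\end{proposition}

\begin{proof}
Let $\cW$ be admissible, and let $E$ be $P_{\cW}$ or $1-P_{\cW}$. Consider the
form $\int y\prod_{l=0}^kT_{R_l(t)}g_l\,d\lambda$. By \eqref{eq:mixed}, applying
$E$ to any one argument has the same effect as applying it to all of them. Hence
\begin{equation}\label{eq:centroid}
 ED(g_1,\dots,g_k)=D(g_1,\dots,Eg_i,\dots,g_k)\qquad(1\leq i\leq k).
\end{equation}
If $E'$ is a second such projection, then $EE'D(g_1,\dots,g_k)$ and
$E'ED(g_1,\dots,g_k)$ both equal $D(Eg_1,E'g_2,g_3,\dots,g_k)$. So all these
projections preserve the closed span $\mathcal H$ of the values of $D$, and
commute on it. Multiplication by $1_B$, for $B\in\cS\cap\cO$, also preserves
$\mathcal H$ and commutes with them.

For $B\in\cS\cap\cO$, Jensen's inequality and Corollary~\ref{cor:pairs} give
\[
 \int_B|D(g_1,g_2,f_3,\dots,f_k)|^2
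 \leq C^2\int_B|g_1|^2\,T_{R_2(t)-R_1(t)}|g_2|^2
 =C^2\int_B|g_1|_{\cS}^2|g_2|_{\cS}^2,
\]
where $C$ depends only on $y,f_3,\dots,f_k$. Thus
\begin{equation}\label{eq:HS}
 |D(g_1,g_2,f_3,\dots,f_k)|_{\cS}\leq C|g_1|_{\cS}|g_2|_{\cS}.
\end{equation}

Take admissible factors $\cW_1,\dots,\cW_n$ and $\alpha\in\{0,1\}^n$. Put
$E_\alpha=E_n\cdots E_1$, where $E_j=P_{\cW_j}$ if $\alpha_j=1$ and
$E_j=1-P_{\cW_j}$ otherwise. Since $\cS\subseteq\cW_j$, we have
$\sum_\alpha|E_\alpha g|_{\cS}^2=|g|_{\cS}^2$ for every $g$. By
\eqref{eq:centroid}, \eqref{eq:HS} and the Cauchy--Schwarz inequality,
\[
 \sum_\alpha|E_\alpha f|_{\cS}
 \leq C\sum_\alpha|E_\alpha f_1|_{\cS}|E_\alpha f_2|_{\cS}
 \leq C\|f_1\|_\infty\|f_2\|_\infty=:C'.
\]
H\"older's inequality now gives
\[
 \kappa(\cW_1,\dots,\cW_n):=\int\sum_\alpha|E_\alpha f|_{\cS}^4
 \geq (C')^{-2}\int|f|_{\cS}^6>0 .
\]
The quantity $\kappa$ does not depend on the order of the factors, and does not
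increase when a factor is added. Let $\kappa_*>0$ be its infimum, and choose an
infinite sequence $\cW_1,\cW_2,\dots$ along which it tends to $\kappa_*$.

At almost every $\omega\in\Omega$, the numbers $|E_\alpha f|_{\cS}^2(\omega)$ are
the cylinder masses of a finite measure $\nu_\omega$ on $\{0,1\}^{\mathbb N}$,
and
\[
 \int\sum_\beta\nu_\omega(\{\beta\})^2\,d\lambda(\omega)=\kappa_*.
\]
Let $\beta(\omega)$ be the lexicographically first point of maximal
$\nu_\omega$-mass. It is $\cS\cap\cO$-measurable. The operators
$\sum_{\alpha\in\{0,1\}^n}1_{\{\beta|_n=\alpha\}}E_\alpha$ form a decreasing
sequence of orthogonal projections on $\mathcal H$. Let $a$ be the limit of their
values at $f$. Then $|a|_{\cS}^2(\omega)=\nu_\omega(\{\beta(\omega)\})$, so
$\langle f,a\rangle=\|a\|^2>0$. By \eqref{eq:centroid}, $P_{\cW_*}f=0$, and hence
$P_{\cW_*}a=0$.

Finally, let $\cW$ be admissible. The functions $P_{\cW}f$ and $f-P_{\cW}f$
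define measures $\nu'_\omega$ and $\nu''_\omega$ in the same way, with sum
$\nu_\omega$. The definition of $\kappa_*$ gives
\[
 \int\sum_\beta\bigl(\nu'_\omega(\{\beta\})^2+\nu''_\omega(\{\beta\})^2\bigr)
 \,d\lambda(\omega)\geq\kappa_* .
\]
So almost surely $\nu'_\omega$ and $\nu''_\omega$ have no common atom. Their
masses at $\beta(\omega)$ are $|P_{\cW}a|_{\cS}^2$ and $|a-P_{\cW}a|_{\cS}^2$.
At almost every point one of these vanishes, which is the assertion.
\end{proof}

\subsection{A Translation-Invariant Matroid}

A \emph{matroid} on a set assigns to each finite subset $U$ a set
$\spn U\supseteq U$, monotonically in $U$, subject to two axioms.
\begin{itemize}
\item Transitivity: if $u\in\spn U$, then $\spn(U\cup\{u\})=\spn U$.
\item Exchange: if $u\in\spn(U\cup\{v\})\setminus\spn U$, then
$v\in\spn(U\cup\{u\})$.
\end{itemize}
A finite set is \emph{independent} if none of its elements lies in the span of
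the others. By the Steinitz exchange lemma, an independent subset of $\spn U$ has
at most $|U|$ elements.

\begin{proposition}\label{prop:matroid}
There are $\delta>0$ and a random matroid on the rational function field
$F(\sigma,c)$ with the following properties.
\begin{enumerate}
\item Almost surely, $\spn(U+v)=\spn U+v$ for all $U$ and $v$.
\item Almost surely, every finite subset of $F(\sigma)[c]$ whose pairwise
differences have positive degree in $c$ is independent.
\item For every $z\in F(\sigma)[c]$ of degree one, the event
$0\in\spn\{R_1(z),\dots,R_k(z)\}$ has probability $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cA$ be the factor generated by $a$, and let $(\phi_j)$ be dense in the unit
ball of $L^2(\cA)$.

\smallskip\noindent\textbf{Step 1: A maximal base.}
Call a separable factor $\cV$ \emph{good} if $y\in\cV$ and
$a\perp\overline{\cV}$. The factor generated by $y$ is good, because its closure
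lies in $\cW_*$. Put $e(\cV)=\sum_j2^{-j}\|P_{\cV}\phi_j\|^2$. Choose good
factors $\cV_1\subseteq\cV_2\subseteq\cdots$ so that $e(\cV_{n+1})$ is within
$1/n$ of the supremum of $e$ over the good factors containing $\cV_n$. Their join
$\cY$ is good by Lemma~\ref{lem:closure}(1).

We claim that
\begin{equation}\label{eq:max}
 P_{\cX}=P_{\cY}\text{ on }L^2(\cA)
 \quad\text{for every closed $\cX\supseteq\cY$ with $a\perp\cX$.}
\end{equation}
Indeed, $\cY$ and the functions $P_{\cX}\phi_j$ generate a good factor. Its value
of $e$ is $e(\cX)$, and it contains every $\cV_n$. Hence $e(\cX)\leq e(\cY)$,
which proves \eqref{eq:max}. Taking $\cX=\overline{\cY}$, we see that
$P_{\overline{\cY}}=P_{\cY}$ on $L^2(\cA\vee\cY)$. So $\cA\vee\cY$ is weakly
mixing over $\cY$.

\smallskip\noindent\textbf{Step 2: Inserting variables.}
Put $g_i=P_{\overline{\cA\vee\cY}}f_i$. By \eqref{eq:centroid},
\begin{equation}\label{eq:corr}
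 \int\bar a\,y\prod_{i=1}^kT_{R_i(t)}g_i\,d\lambda=\langle f,a\rangle\neq0 .
\end{equation}
Choose a countable $I_1\subseteq I_0$ such that $\cA$, $\cY$ and the $g_i$ depend
only on coordinates in $F(I_1\cup J)$. Let $J_0\subseteq I_0$ be a copy of $\Q$
above $I_1$, and pick $\sigma<c$ in $J_0$. Let $\rho:J\to J_0\cup J$ be an order
isomorphism with $\rho t=c$, extended by the identity on $I_1$.

The $\sigma$-algebra $\cY'=\rho\cY$ is a factor. It is also invariant under the
translations by $F(\sigma,c)$, and under the substitutions
$c\mapsto\alpha c+\beta$ with $\alpha,\beta\in F(\sigma)$. By
Lemma~\ref{lem:support}(2), $\rho$ fixes $a$ and the $g_i$.

Let $g\in\cA\vee\cY$ be tame with support $S$. Choose an order automorphism $\pi$
of $J$ that agrees with $\rho^{-1}$ on $S$. The same lemma gives $g=\rho\pi g$.
Hence $\cY\subseteq\cY'$, and
\begin{equation}\label{eq:same}
 P_{\cY'}g=\rho P_{\cY}\pi g=\rho\pi P_{\cY}g=P_{\cY}g .
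\end{equation}
Moreover, $\rho^{-1}g=\pi g$ lies in $\cA\vee\cY$ and has the support
$\rho^{-1}S$, which does not contain $t$. We may therefore apply
Lemma~\ref{lem:pet} over $\cY$ in the variable $t$, and transport the result by
$\rho$. This shows that, for every set $U$ as in (2),
\begin{equation}\label{eq:indep}
 \text{the factors $T_u\cA$, $u\in U$, are conditionally independent over $\cY'$.}
\end{equation}

\smallskip\noindent\textbf{Step 3: The span.}
For finite $U\subseteq F(\sigma,c)$, put
\[
 \cW_U=\overline{\cY'\vee\bigvee_{u\in U}T_u\cA},\qquad
 B(U)=\{|P_{\cW_U}a|_{\cS}>0\}.
\]
Each $\cW_U$ is admissible. Choose $\omega$ according to $\lambda$ conditioned on
$\{|a|_{\cS}>0\}$, and declare that $u\in\spn U$ when $\omega\in B(U-u)$.
Property (1), monotonicity and the inclusion $U\subseteq\spn U$ are immediate.
There are only countably many $U$, so null sets cause no difficulty.

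The translations by $F(\sigma,c)$ and the substitutions
$\gamma:c\mapsto\alpha c+\beta$ commute with $\Sigma$ and with the translations
by $F(J)$. They therefore permute the closed factors, and
$T_v\cW_U=\cW_{U+v}$ and $\gamma\cW_U=\cW_{\gamma U}$. In particular,
Proposition~\ref{prop:atom} gives
\[
 P_{\cW_U}T_ua=1_{B(U-u)}T_ua .
\]

Apply $\rho$ to \eqref{eq:corr}. Since $\rho y\in\cY'$ and
$T_{R_i(c)}g_i\in\cW_{\{R_i(c)\}}$, the set $B(\{R_1(c),\dots,R_k(c)\})$ has
positive measure. Since $\gamma a=a$, we have
$\lambda(B(\gamma U))=\lambda(B(U))$. This proves (3).

For (2), it suffices by translation to show that $B(U\setminus\{0\})$ is null
when $0\in U$. Let $\cV$ be the join of $\cY'$ and the $T_u\cA$ with
$u\in U\setminus\{0\}$. By \eqref{eq:indep} and \eqref{eq:same},
$P_{\cV}=P_{\cY}$ on $L^2(\cA\vee\cY)$. Lemma~\ref{lem:closure}(3) gives
$P_{\overline{\cV}}a=P_{\cY}a=0$, as required. The case $U=\{0\}$ shows that
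$a\perp\cW_\varnothing$.

\smallskip\noindent\textbf{Step 4: The axioms.}
For transitivity we may take $u=0$. Glue $\cW_U$ on $B(U)$ to the full
$\sigma$-algebra off $B(U)$. The resulting closed factor contains $\cW_U$ and
$a$, hence contains $\cW_{U\cup\{0\}}$. Thus $\cW_{U\cup\{0\}}$ and $\cW_U$ agree
on $B(U)$, and so do the two spans.

For exchange we may take $v=0$. Let $B\in\cS\cap\cO$ be the event
\[
 u\in\spn(U\cup\{0\}),\qquad u\notin\spn U,\qquad 0\notin\spn(U\cup\{u\}).
\]
Let $\cW$ and $\cX$ equal $\cW_U$ and $\cW_{U\cup\{u\}}$, respectively, on $B$,
and let both equal $\cW_\varnothing$ off $B$. They are closed,
$\cY\subseteq\cW\subseteq\cX$, and $a\perp\cX$. By \eqref{eq:max},
$P_{\cX}=P_{\cY}=P_{\cW}$ on $L^2(\cA)$. So $\cX$ and $\cA\vee\cW$ are
conditionally independent over $\cW$. By Lemma~\ref{lem:closure}(3), the same is
true of $\cX$ and $\overline{\cA\vee\cW}$.

Gluing as before shows that $\overline{\cA\vee\cW}$ contains $\cW_{U\cup\{0\}}$
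on $B$. Hence $1_BT_ua$ lies both in $\overline{\cA\vee\cW}$ and in $\cX$, and
therefore in $\cW$. It is also orthogonal to $\cW$, because $u\notin\spn U$ on
$B$. Thus $1_B|a|_{\cS}=0$, and $B$ is null.
\end{proof}

\subsection{Sharing Poles}

This is where we use the symmetries of the whole family of admissible values of
$z$ in Proposition~\ref{prop:matroid}(3).

\begin{proposition}\label{prop:count}
No random matroid has the three properties in Proposition~\ref{prop:matroid}.
\end{proposition}

\begin{proof}
Choose a finite set $\Theta\subseteq F$, of size $m\geq1$, and $d\geq1$ such that
\[
 R_i=R_i^++r_i,\qquad
 r_i(t)=b_i+\sum_{\theta\in\Theta}\sum_{j=1}^d
 \frac{b_{i,\theta,j}}{(t-\theta)^j}.
\]
For $h,w\in F$, put $z_{h,w}=(c+w)/(\sigma+h)$. Then
\begin{equation}\label{eq:poles}
 \frac1{z_{h,w}-\theta}=\frac{\sigma+h}{c-\theta\sigma+(w-\theta h)} .
\end{equation}
We will choose many values of $h$, and one $w$ for each, so that the numbers
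$w-\theta h$ take few values.

\smallskip\noindent\textbf{Step 1: Sampling.}
Let $V_l\subseteq F$ be the additive group generated by the products of at most
$l$ elements of $\Theta$. It is free abelian of rank $d_l$, where
$1\leq d_l\leq(l+1)^m$. Put $\eta=1/(4m)$, and fix $l$ with
$d_{l+1}\leq(1+\eta)d_l$. Fix bases of $V_l$ and $V_{l+1}$. Let $H\subseteq V_l$
and $M\subseteq V_{l+1}$ consist of the elements with all coordinates in
$\{1,\dots,N\}$, where $N$ is large. Put $n=|H|$ and
$Z=\bigcup_{\theta}(M-\theta H)$. Then
\[
 |M|\geq n,\qquad |Z|=O(n^{1+\eta}).
\]
Here and below, implied constants do not depend on $N$.

By (3), some realization of the matroid satisfies (1) and (2), and has
\begin{equation}\label{eq:rel}
 0\in\spn\{R_1(z_{h,w}),\dots,R_k(z_{h,w})\}
\end{equation}
for at least $\delta|H||M|$ pairs $(h,w)\in H\times M$. Fix it. Let $H'$ be the
set of $h\in H$ for which \eqref{eq:rel} holds for at least $\delta|M|/2$ values
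of $w$. Then $|H'|\geq\delta n/2$.

For each $\theta$, form a random set $Z_\theta\subseteq Z$ by including each
element with probability $n^{-2\eta}$, all choices being independent. For fixed
$h$, the events
\[
 w-\theta h\in Z_\theta\quad\text{for all }\theta\in\Theta
\]
are independent as $w$ varies, and each has probability $n^{-1/2}$. For
$h\in H'$, the probability that none occurs for a $w$ satisfying \eqref{eq:rel}
is therefore at most $\exp(-\delta n^{1/2}/2)$. By a union bound and Markov's
inequality, we can choose sets with $|Z_\theta|=O(n^{1-\eta})$ and, for every
$h\in H'$, an element $w(h)$ that satisfies \eqref{eq:rel} and has
$w(h)-\theta h\in Z_\theta$ for all $\theta$. Write $z_h=z_{h,w(h)}$.

\smallskip\noindent\textbf{Step 2: Counting.}
Put $r_0=0$, and consider the sets
\begin{align*}
 W&=\Bigl\{\sum_{h\in H'}r_{i(h)}(z_h):\ i(h)\in\{0,\dots,k\}\Bigr\},\\
 Y&=\Bigl\{\sum_{h\in H'}R^+_{i(h)}(z_h):\ i(h)\in\{0,\dots,k\}\Bigr\},\\
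 Y'&=\Bigl\{\sum_{h\in H'}R^+_{i(h)}(z_h):\ i(h)\in\{1,\dots,k\}\Bigr\}.
\end{align*}
By \eqref{eq:poles}, every element of $W$ is an integer combination, with
coefficients $O(n^{d+1})$, of the $b_i$ and the functions
\[
 \frac{b_{i,\theta,j}\,v\,\sigma^{j'}}{(c-\theta\sigma+x)^j}
 \qquad(x\in Z_\theta,\ \ 0\leq j'\leq j\leq d),
\]
where $v$ is a product of at most $d$ basis elements of $V_l$. There are
$O(n^{1-\eta})$ such functions. Hence $|W|=e^{o(n)}$.

Two different choices of $(i(h))$ give elements of $Y$ whose difference is
$\sum_hQ_h(z_h)$, where the $Q_h\in tF[t]$ are not all zero. Let $j\geq1$ be
their largest degree, and let $q_h$ be the coefficient of $t^j$ in $Q_h$. The
coefficient of $c^j$ in the difference is $\sum_hq_h(\sigma+h)^{-j}$, which is
nonzero because the $h$ are distinct. By (2), $Y$ is an independent set of size
$(k+1)^{|H'|}$.

On the other hand, (1) and \eqref{eq:rel} give
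\[
 x\in\spn\{x+R_1(z_h),\dots,x+R_k(z_h)\}
\]
for every $x\in F(\sigma,c)$ and $h\in H'$. Start from an element of $Y$, and
apply this relation successively for each $h$ with $i(h)=0$. All the points
reached at the end lie in $Y'+W$. By transitivity, $Y\subseteq\spn(Y'+W)$.
Therefore
\[
 (k+1)^{|H'|}\leq k^{|H'|}e^{o(n)},
\]
which is false for large $n$ because $|H'|\geq\delta n/2$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:matroid} and~\ref{prop:count} show that there is no
minimal non-mixing family. So every split family with distinct polynomial parts
is mixing.

Let $f_0,\dots,f_k\in L^\infty(\mu)$, with $\E(f_i\mid\cZ_\infty)=0$. Viewed on
$\Omega$, these functions are $\Sigma$-invariant. For $h_1<\dots<h_n$ in $J$,
Lemma~\ref{lem:support}(1) and \eqref{eq:lambda} give
\[
 \|P_{\cS}\Delta_{h_1}\cdots\Delta_{h_n}f_i\|^2=\|f_i\|_{U^{n+1}}^{2^{n+1}}=0 .
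\]
By Lemma~\ref{lem:closure}(2), $f_i\perp\overline{\cS}$. Since the family is
mixing, $g=\prod_jT_{R_j(t)}f_j$ is orthogonal to $\overline{\cS}$, and hence to
$\cS$. Using Lemma~\ref{lem:support}(1) and \eqref{eq:lambda} once more, we get
\[
 0=\|P_{\cS}g\|^2
 =\mathfrak m_t\Bigl\|\E\Bigl(\prod_jT_{R_j(t)}f_j\Bigm|\cI\Bigr)\Bigr\|_2^2
 \geq\mathfrak m_t\Bigl|\int\prod_jT_{R_j(t)}f_j\,d\mu\Bigr|^2 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
Embed $F$ in $\mathbb C$. A bounded set has infinitely many disjoint integer
translates, so it has density zero along $(\Phi_N)$. If $R_0^+=R_1^+$, then
$R_0(t)-R_1(t)$ therefore tends in density to a constant $b$. Restrict a
continuous mixing action of $\mathbb C$ to $F$. This system is weakly mixing, so
$\cZ_\infty$ is trivial. Take $f_0\neq0$ of mean zero, $f_1=T_b\bar f_0$, and all
other functions equal to $1$. The limit in Theorem~\ref{thm:main} is then
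$\|f_0\|_2^2>0$.
\end{remark}

\section{Applications}

We first pass to convergence in norm and prove Theorem~\ref{thm:JE}. A
compactness argument then gives the combinatorial statements.

\begin{lemma}\label{lem:norm}
Let $R_1,\dots,R_k$ be split, with distinct nonzero polynomial parts, and let
$f_1,\dots,f_k\in L^\infty(\mu)$. If $\E(f_i\mid\cZ_\infty)=0$ for some $i$, then
$\E_{t\in\Phi_N}\prod_iT_{R_i(t)}f_i\to0$ in $L^2(\mu)$.
\end{lemma}

\begin{proof}
Assume $|f_i|\leq1$, and write $u_t$ for the product. Choose
$\alpha_1,\dots,\alpha_n\in F^\times$ such that the $kn$ polynomials
$R_i^+(\alpha_lt)$ are distinct. By the double F\o{}lner property and
Theorem~\ref{thm:main},
\[
 \|\E_{t\in\Phi_N}u_t\|_2^2
 \leq\E_{t\in\Phi_N}\Bigl\|\frac1n\sum_{l=1}^nu_{\alpha_lt}\Bigr\|_2^2+o(1)
 \leq\frac1n+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wm}]
In a weakly mixing system $\cZ_\infty$ is trivial. By Lemma~\ref{lem:norm}, each
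$f_i$ may be replaced by its integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:JE}]
Suppose that (i) fails, say $\sum_i\xi_iR_i^+=0$ with some $\xi_i=1$. Embed $F$
in $\mathbb C$, and put $\chi_i(u)=\exp(2\pi\mathrm i\operatorname{Re}(\xi_iu))$.
These characters are not all trivial. As in Remark~\ref{rem:sharp},
$\prod_i\chi_i(R_i(t))$ tends in density to a number of modulus one. So (ii)
fails for the rotation by $(\chi_1,\dots,\chi_k)$ on the closure of its image.

Now assume (i). By ergodic decomposition we may suppose that the system is
ergodic. We prove the following statement by induction on $j=0,\dots,k$.

\smallskip
$(C_j)$\quad For characters $\chi_{j+1},\dots,\chi_k$ of $F$, put
$\psi(t)=\prod_{i>j}\chi_i(R_i(t))$. Then
$\E_{t\in\Phi_N}\psi(t)\prod_{i\leq j}T_{R_i(t)}f_i$ converges in $L^2$ to
$\prod_{i\leq j}\int f_i\,d\mu$ if all the $\chi_i$ are trivial, and to $0$
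otherwise.
\smallskip

For $(C_0)$, let $\chi=(\chi_1,\dots,\chi_k)$ be a nontrivial character of $F^k$,
and put $R=(R_1,\dots,R_k)$. The coefficients $p_d$ of $R^+=\sum_dp_dt^d$ span
$F^k$. Let $d$ be the largest index for which $\chi$ is nontrivial on $Fp_d$.
Deleting the higher terms from $R$ does not change $\chi(R(t))$. The function
$v\mapsto\mathfrak M\chi(v(s))$ on $F(J)^k$ is positive definite and
$\Sigma$-invariant, and it vanishes at $tp_d$. Lemma~\ref{lem:weyl}, applied to
the associated representation, gives $\mathfrak m_t\chi(R(t))=0$ for every
$\mathfrak m$.

Assume $(C_{j-1})$, and let $|f_i|\leq1$. If all the $\chi_i$ are trivial and
$f_1,\dots,f_{j-1}$ are constant, then $(C_j)$ follows from $(C_0)$ and the
spectral theorem. By multilinearity, we may thus assume that some $\chi_i$ is
nontrivial, or that some $f_i$ with $i<j$ has mean zero. Denote the average by
$A_N(f_j)$, and suppose that it does not tend to $0$. Put
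\[
 g_N=\overline{A_N(f_j)},\qquad
 G_{N,t}=\psi(t)\,T_{-R_j(t)}\Bigl(g_N\prod_{i<j}T_{R_i(t)}f_i\Bigr).
\]
Along a subsequence, $\|g_N\|_2$ is bounded below and $\E_{t\in\Phi_N}G_{N,t}$
converges weakly to some $G$. Then $\int Gf=\lim\int g_NA_N(f)$ for every bounded
$f$. Taking $f=f_j$ shows that $G\neq0$. Taking $f=\bar G$ and using
Lemma~\ref{lem:norm} shows that $\E(G\mid\cZ_\infty)\neq0$. By $(C_{j-1})$, $G$
is orthogonal to all eigenfunctions.

Recall that in an ergodic system, $\|g\|_{U^2}^4\leq\sup_\gamma|\int g\gamma|$
for $|g|\leq1$, where $\gamma$ ranges over the eigenfunctions of modulus one.
Hence $\|G\|_{U^2}=0$, and there is $s\geq1$ with
\begin{equation}\label{eq:jump}
 \|G\|_{U^{s+1}}=0<\|G\|_{U^{s+2}} .
\end{equation}
For $h\in F^s$ write $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$. Choose an
eigenfunction $\gamma_h$ of modulus one with
\[
 b_h:=\int\gamma_h\,\Delta_hG\,d\mu\geq\tfrac12\|\Delta_hG\|_{U^2}^4 .
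\]

Let $h,h^0,h^1$ range over a finite product set $Q_1\times\dots\times Q_s$. For
$e\in\{0,1\}^s$ put $h^e=(h_1^{e_1},\dots,h_s^{e_s})$, and let $\mathcal C$
denote complex conjugation. The box Cauchy--Schwarz inequality states that
\[
 \Bigl|\E_h\,\phi(h)\prod_{l=1}^s\phi_l(h)\Bigr|^{2^s}
 \leq\E_{h^0,h^1}\prod_e\mathcal C^{|e|}\phi(h^e)
\]
if $|\phi_l|\leq1$ and $\phi_l$ does not depend on $h_l$. Consider
$\E_hb_h^2=\E_h\int b_h\gamma_h\Delta_hG$. The only factor of $\Delta_hG$ that
depends on every $h_l$ is $T_{h_1+\dots+h_s}G$. Replace $G$ in this factor by its
defining limit. Apply the box inequality for each $N$, $t$ and point of $X$, and
then Jensen's inequality. We get
\[
 (\E_hb_h^2)^{2^s}\leq\limsup_N\E_{h^0,h^1}\,b_{h^0}
 \Bigl|\E_{t\in\Phi_N}\int\gamma_{h^0,h^1}
 \prod_e\mathcal C^{|e|}T_{h_1^{e_1}+\dots+h_s^{e_s}}G_{N,t}\,d\mu\Bigr|,
\]
where $\gamma_{h^0,h^1}=\prod_e\mathcal C^{|e|}\gamma_{h^e}$. The factors
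$\psi(t)$ cancel. After translation by $R_j(t)$, the inner average has the form
\[
 \int g'_N\;\E_{t\in\Phi_N}T_{R_j(t)}\gamma_{h^0,h^1}
 \prod_{i<j}T_{R_i(t)}f_i'\,d\mu ,
\]
where $|g'_N|\leq1$ and the $f_i'$ do not depend on $N$. By $(C_{j-1})$, it tends
to zero unless $\gamma_{h^0,h^1}$ is constant.

Fix a value of $h^1$ for which the contribution of the constant terms is at least
its average. When $\gamma_{h,h^1}$ is constant, $\gamma_h$ is a unimodular multiple
of $\prod_l\gamma_{l,h}$, where $\gamma_{l,h}$ is an eigenfunction of modulus one
that does not depend on $h_l$. Therefore
\[
 (\E_hb_h^2)^{2^{s+1}}
 \leq\E_h\Bigl|\int\Delta_hG\prod_l\gamma_{l,h}\,d\mu\Bigr|^2
 =\lim_N\E_{u\in\Phi_N}\E_h\int\Delta_h\Delta_uG\prod_l\Delta_u\gamma_{l,h}\,d\mu .
\]
A second application of the box inequality and of the mean ergodic theorem gives
\[
 (\E_hb_h^2)^{2^{2s+1}}\leq\E_{h^0,h^1}\Bigl|\int\Delta_{h^0-h^1}G\,d\mu\Bigr|^2 .
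\]
Let $Q_s,\dots,Q_1$ run successively through the F\o{}lner sequence. The right
side tends to $\|G\|_{U^{s+1}}^{2^{s+1}}=0$, while the left side stays away from
zero by \eqref{eq:jump}. This contradiction proves $(C_j)$, and $(C_k)$ is (ii).
\end{proof}

Call $t\in F$ \emph{regular} if $0,R_1(t),\dots,R_k(t)$ are defined and distinct.
Under the hypotheses below, all but finitely many $t$ are regular.

\begin{lemma}\label{lem:finite}
Let $R_1,\dots,R_k\in F(t)$ be split, with linearly independent polynomial parts,
and let $\epsilon>0$. There is a finite set $S$ of regular values such that, for
every stationary $\{0,1\}$-valued process $(x_u)_{u\in F}$, some $t\in S$
satisfies
\[
 \E\bigl(x_0x_{R_1(t)}\cdots x_{R_k(t)}\bigr)>(\E x_0)^{k+1}-\epsilon .
\]
\end{lemma}

\begin{proof}
Otherwise, take a counterexample for each member of an exhausting sequence of
finite sets. A weak-* limit point of their laws is a stationary process for which
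the inequality fails at every regular $t$. By Theorem~\ref{thm:JE}, however, the
averages of the left side converge to
\[
 \E\bigl(\E(x_0\mid\cI)^{k+1}\bigr)\geq(\E x_0)^{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proofs of Corollary~\ref{cor:field} and Theorem~\ref{thm:Z}]
Let $E$ be a subset of a countable abelian group. Furstenberg's correspondence
principle gives a stationary $\{0,1\}$-valued process $(x_u)$ on that group with
\[
 \E x_0=d^\star(E),\qquad
 \E(x_{u_0}\cdots x_{u_k})\leq d^\star\Bigl(\bigcap_i(E-u_i)\Bigr).
\]
For $E\subseteq F$, Lemma~\ref{lem:finite} now gives Corollary~\ref{cor:field}.

For Theorem~\ref{thm:Z}, take $S$ from Lemma~\ref{lem:finite} with $F=\Q$. Let
$K$ be a common denominator of the numbers $R_i(t)$, $t\in S$. Given
$E\subseteq\Z$ and a nonzero $n\in K\Z$, the process $u\mapsto x_{nu}$ is
stationary on $K^{-1}\Z$. Place independent copies of it on the cosets of
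$K^{-1}\Z$ in $\Q$. This is a stationary process on $\Q$, and
Lemma~\ref{lem:finite} supplies the required $t\in S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
Take $K$ and $S$ from Theorem~\ref{thm:Z}. Replace $K$ by a multiple that is
divisible by the numerators of all the $R_i(t)$ and $R_i(t)-R_j(t)$, for $t\in S$
and $i\neq j$. These numbers are then units modulo every $N$ coprime to $K$.
Choose $n\in K\Z$ with $n\equiv1\pmod N$, and apply Theorem~\ref{thm:Z} to the
preimage of $E$ in $\Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} V.~Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam.
Systems \textbf{7} (1987), 337--349.

\bibitem{BL} V.~Bergelson and A.~Leibman, \emph{Polynomial extensions of van der
Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996),
725--753.

\bibitem{BLM} V.~Bergelson, A.~Leibman and R.~McCutcheon, \emph{Polynomial
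Szemer\'edi theorems for countable modules over integral domains and finite
fields}, J. Anal. Math. \textbf{95} (2005).

\bibitem{BM} V.~Bergelson and J.~Moreira, \emph{Ergodic theorem involving
additive and multiplicative actions of a field and $\{x+y,xy\}$ patterns},
Ergodic Theory Dynam. Systems \textbf{37} (2017).

\bibitem{BTZ} V.~Bergelson, T.~Tao and T.~Ziegler, \emph{An inverse theorem for
the uniformity seminorms associated with the action of $\mathbb F_p^\infty$},
Geom. Funct. Anal. \textbf{19} (2010).

\bibitem{BFM} A.~Best and A.~Ferr\'e Moragues, \emph{Polynomial ergodic averages
for certain countable ring actions}, Discrete Contin. Dyn. Syst. \textbf{42}
(2022).

\bibitem{BF} M.~Bj\"orklund and A.~Fish, preprint on invariant measures and
recurrence over countable fields, Corollary~1.6, as cited in \cite{GL,Sk}.

\bibitem{BC} J.~Bourgain and M.-C.~Chang, \emph{Nonlinear Roth type theorems in
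finite fields}, Israel J. Math. \textbf{221} (2017), 853--867.

\bibitem{Fish} A.~Fish, \emph{On product of difference sets for sets of positive
density}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{Fra} N.~Frantzikinakis, \emph{Joint ergodicity of sequences}, Adv. Math.
\textbf{417} (2023).

\bibitem{FK} N.~Frantzikinakis and B.~Kra, \emph{Polynomial averages converge to
the product of integrals}, Israel J. Math. \textbf{148} (2005).

\bibitem{Fur} H.~Furstenberg, \emph{Recurrence in Ergodic Theory and
Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{GL} S.~Goswami and C.~Liu, \emph{A uniform product-difference theorem
for dense subsets of $\Z^2$}, arXiv:2609.06782.

\bibitem{Hong} G.-D.~Hong, \emph{On weighted multilinear polynomial averages in
finite fields}, arXiv:2507.14414.

\bibitem{HL} G.-D.~Hong and Z.~L.~Lim, \emph{Three term rational function
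progressions in finite fields}, arXiv:2401.01137.

\bibitem{HK} B.~Host and B.~Kra, \emph{Nonconventional ergodic averages and
nilmanifolds}, Ann. of Math. \textbf{161} (2005).

\bibitem{HK2} B.~Host and B.~Kra, \emph{Convergence of polynomial ergodic
averages}, Israel J. Math. \textbf{149} (2005).

\bibitem{Jam} A.~Jamneshan, \emph{An uncountable Furstenberg--Zimmer structure
theory}, Ergodic Theory Dynam. Systems \textbf{43} (2023).

\bibitem{KT} J.~Katz and L.~Trevisan, \emph{On the efficiency of local decoding
procedures for error-correcting codes}, Proc. 32nd ACM STOC (2000).

\bibitem{Led} F.~Ledrappier, \emph{Un champ markovien peut \^etre d'entropie
nulle et m\'elangeant}, C. R. Acad. Sci. Paris \textbf{287} (1978).

\bibitem{Lei} A.~Leibman, \emph{Convergence of multiple ergodic averages along
polynomials of several variables}, Israel J. Math. \textbf{146} (2005), 303--315.

\bibitem{Lim} Z.~L.~Lim, \emph{Uniform nonlinear Szemer\'edi theorem for corners
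in finite fields}, arXiv:2501.04887.

\bibitem{OAI} OpenAI, \emph{Rokhlin's multiple-mixing problem for one
transformation}, preprint (2026), github.com/openai/math.

\bibitem{Pel} S.~Peluse, \emph{On the polynomial Szemer\'edi theorem in finite
fields}, Duke Math. J. \textbf{168} (2019).

\bibitem{PP} S.~Peluse and S.~Prendiville, \emph{Quantitative bounds in the
nonlinear Roth theorem}, Invent. Math. \textbf{238} (2024).

\bibitem{Pil} A.~Pillay, \emph{Geometric Stability Theory}, Oxford University
Press, 1996.

\bibitem{Sk} S.~Skinner, \emph{On polynomial images of difference sets of large
subsets of $\Z^d$}, arXiv:2612.23845.

\end{thebibliography}

\end{document}
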